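\documentclass[12pt]{article}

\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\title{Shortest spherical $t$-design curves\\ without sharp turns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $t$-design curve in $S^2$ is a closed curve along which every polynomial of degree at most $t$ has the same average as over the whole sphere.
We prove that the minimum length of such a curve with geodesic curvature $o(t)$ is $(6+o(1))t$.
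To our knowledge, this is the first sharp asymptotic constant for exact designs in $S^2$.
The constant is three times the one that governs parallel lines in the plane, and the factor is topological: the hairy ball theorem forces the curve to run in three different directions near some point.
The matching construction runs in two directions everywhere except near eight small triangles.
We also construct $t$-design curves of length at most $4t+32$ for every $t$, and so nearly shortest $t$-design curves must have curvature at least a constant multiple of $t$.
\end{abstract}

\section{Introduction}

Suppose a sensor travels at constant speed along a closed curve $\gamma$ of length $L(\gamma)$ in the unit sphere $S^2$ and reports the average of what it measures.
We would like this report to be the true spherical average:
\begin{equation}\label{eq.design}
\frac{1}{L(\gamma)}\int_\gamma f\,ds=\int_{S^2}f\,d\sigma
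\qquad\forall\,f\in\Pi_t.
\end{equation}
Here, $\sigma$ is the uniform probability measure, $\Pi_t$ is the space of real polynomial functions on $S^2$ of degree at most $t$, and arclength is counted with multiplicity.
A closed rectifiable curve that satisfies~\eqref{eq.design} is a \emph{$t$-design curve}~\cite{EG}.
The finest features of a function in $\Pi_t$ have wavelength about $2\pi/t$, and when $t$ is large, a physical sensor cannot turn around within one wavelength.
In this paper, we find the asymptotic length of the shortest $t$-design curves whose turning radius is large compared with the wavelength.

\subsection{Previous work}

\subsubsection{Spherical $t$-designs}

The finite point sets that satisfy the analogue of~\eqref{eq.design} are the spherical $t$-designs of Delsarte, Goethals, and Seidel~\cite{DGS}, who showed that such a set in $S^d$ has at least $c_dt^d$ points.
Bondarenko, Radchenko, and Viazovska~\cite{BRV} proved that this order is attained.
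The leading constant is not known for any $d\geq2$.
In $S^2$, Hardin and Sloane~\cite{HS} conjectured that $(\frac12+o(1))t^2$ points suffice, and Xu and Xu~\cite{XX} recently obtained designs with $54t^2$ points.

\subsubsection{Spherical $t$-design curves}

Ehler and Gr\"ochenig~\cite{EG} showed that a $t$-design curve in $S^d$ has length at least $c_dt^{d-1}$, and that this order is attained when $d=2$.
Lindblad~\cite{Lindblad} attained it when $d=3$.
Ehler~\cite{Ehler} then attained it on every closed connected Riemannian manifold, with curves that are simple and smooth.
With the order settled, what remains is the constant.
King and Mixon~\cite{KM} asked for the infimal length of a $t$-design curve, and they determined it when $t=2$ and $d$ is odd.
In $S^2$, their spectral lower bound gives
\begin{equation}\label{eq.KM}
L(\gamma)\geq\frac{\pi}{\sqrt3}\,t.
\end{equation}
They also asked whether shortest design curves are smooth.

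\subsubsection{Curves with constrained curvature}

Curvature constraints are part of many problems in which curves are used to fill or sample a region, such as the design of trajectories for magnetic resonance imaging~\cite{BCCKW} and the packing of ropes on the sphere~\cite{GM}.
The order-optimal curves in~\cite{EG,Ehler} are assembled from small loops or detours, and so they turn at the scale of the wavelength.
Even the existence of $t$-design curves in $S^2$ with length $O(t)$ and curvature $o(t)$ does not follow from those constructions.

\subsection{Overview and roadmap}

Throughout, the \emph{curvature} of a regular $C^2$ curve is the maximum absolute value of its geodesic curvature.
Curves may cross themselves.
We consider the following form of the question of King and Mixon.

\begin{prob}[main problem]\label{prob.main}
As $t\to\infty$, what is the least length of a $t$-design curve in $S^2$ with curvature $o(t)$?
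\end{prob}

We solve this problem completely. The answer is
\[
\big(6+o(1)\big)\,t.
\]
The lower bound is Theorem~\ref{thm.lower}, and the upper bound is Theorem~\ref{thm.upper}.

To interpret the constant, note that equally spaced parallel lines in the plane average out all waves that are longer than their spacing.
Covering area $4\pi$ with lines of spacing $2\pi/t$ takes length $2t$.
Our result says that a design curve without sharp turns must pay for exactly three such families of lines.
Behind this is the topology of the space of nonempty sets of at most $k$ directions in the plane.
This space is a circle for $k=1$ and a M\"obius band for $k=2$, but it is the simply connected space $S^3$ for $k=3$, by a theorem of Bott~\cite{Bott}.

We do not determine the constant in the absence of a curvature constraint.
For that problem, Theorem~\ref{thm.four} gives curves of length at most $4t+32$, which is asymptotically within a factor $2.21$ of~\eqref{eq.KM}.
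Together with Theorem~\ref{thm.lower}, this shows that nearly shortest $t$-design curves cannot be smooth uniformly in $t$: their curvature grows at least linearly.

In Section~\ref{sec.lower}, we prove the lower bound.
In Section~\ref{sec.webs}, we build the geometric pattern that our curves follow.
In Section~\ref{sec.upper}, we turn this pattern into a single exact design curve, and we prove Theorem~\ref{thm.four}.
Section~\ref{sec.disc} collects some open problems.

\section{A topological lower bound}\label{sec.lower}

\begin{thm}\label{thm.lower}
For every $\eps>0$, there exists $\kappa>0$ such that for all sufficiently large $t$, every $t$-design curve in $S^2$ with curvature at most $\kappa t$ has length at least $(6-\eps)t$.
\end{thm}

The idea is to magnify the sphere until the wavelength equals $1$.
The curve then looks like a union of straight lines, and each direction that occurs among these lines uses up at least one unit of length per unit area.
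A curve that is too short therefore has at most two directions near each point, and from these we build a line bundle section that cannot exist.

Put $h:=2\pi/t$, let $S_t$ denote the sphere of radius $1/h$ with geodesic distance $d$, and regard $\Pi_t$ as a space of functions on $S_t$.
Unmarked integrals and the norm $\|\cdot\|_1$ refer to area on $S_t$.
A curve of length $L$ in $S^2$ is a $t$-design curve precisely when the arclength measure $\mu$ of its dilate in $S_t$ satisfies
\begin{equation}\label{eq.density}
\int f\,d\mu=c\int f\qquad\forall\,f\in\Pi_t,
\qquad\text{where}\qquad c=\frac{L}{2t}.
\end{equation}
We call $c$ the \emph{density}.
A measure is \emph{$A$-bounded} if it gives mass at most $A$ to every disc of radius $1$.
To \emph{blow up} at points $x_t\in S_t$ is to take a subsequential limit as $t\to\infty$ in normal coordinates centered at $x_t$.
Our Fourier transform has kernel $e^{-2\pi i x\cdot\xi}$.

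We use the following standard fact; see Section~2.6 of~\cite{DX} for the estimates, while the limit follows from the Mehler--Heine formula~\cite[Theorem~8.1.1]{Szego}.

\medskip\noindent
\textbf{Fact~1.}
Suppose $m\in C_c^\infty([0,\infty))$ equals $1$ near $0$, and let $K_m$ be the kernel on $S_t$ of the operator that multiplies spherical harmonics of degree $l$ by $m(l/t)$.
Then
\[
|\nabla_x^jK_m(x,y)|\leq C_{m,j}\,(1+d(x,y))^{-3}
\]
for every $j\geq0$.
In any blowup, $K_m(x,y)$ converges locally uniformly to $k_m(x-y)$, where $\widehat{k_m}(\xi)=m(|\xi|)$.

\medskip
For $f\in\Pi_t$, put $f^*(x):=\int|f(y)|(1+d(x,y))^{-3}\,dy$.
Taking $m=1$ on $[0,1]$ in Fact~1 gives the first of the following estimates, and Fubini's theorem gives the second for every $A$-bounded measure $\mu$:
\begin{equation}\label{eq.star}
|\nabla^jf(y)|\leq C_j\,(1+d(x,y))^3f^*(x),
\qquad
\int f^*\,d\mu\leq CA\,\|f\|_1.
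\end{equation}

\begin{lemma}\label{lem.lines}
Let $\mu$ be the arclength measure of a locally finite multiset of lines in $\bR^2$.
Suppose $\mu$ is $A$-bounded and $\widehat\mu=c\,\delta_0$ on the open unit disc.
Then at most $c$ directions occur among the lines.
Furthermore, there exists $R_0=R_0(A)$ such that every disc of radius $R_0$ meets a line of each direction that occurs.
\end{lemma}

\begin{proof}
Fix a direction $e$ that occurs, and take it to be the $x$-axis.
Write $\mu=\mu_e+\mu'$, where $\mu_e$ comes from the horizontal lines.
We isolate $\mu_e$ by averaging horizontal translates.
Fix a smooth compactly supported probability density $\beta$, and define $\mu'_T$ by
\[
\int G\,d\mu'_T:=\int G_T\,d\mu',
\qquad
G_T(x,y):=\int\beta(s)\,G(x+Ts,y)\,ds.
\]
For fixed $G\in C_c^\infty(\bR^2)$, the function $G_T$ is supported in a box $[-CT,CT]\times[-C,C]$, which has $\mu$-mass $O(T)$, and $|\partial_xG_T|=O(T^{-2})$.
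Thus, $\int|\partial_xG_T|\,d\mu'=O(1/T)$.

Consider a nonhorizontal line that meets this box and makes angle $\theta$ with $e$.
Its distance from the origin is at most $CT|\sin\theta|+C$.
Since each bounded set meets only finitely many lines, the infimum of $T|\sin\theta|$ over all such lines tends to infinity with $T$.
Along each of them, $\int\partial_yG_T\,ds=-\cot\theta\int\partial_xG_T\,ds$, and so $\int\partial_yG_T\,d\mu'\to0$.
It follows that a subsequential limit of $\mu'_T$ has vanishing gradient, i.e., it is a multiple of Lebesgue measure.
Each $\mu_e+\mu'_T$ is an average of translates of $\mu$, so it is $A$-bounded and its Fourier transform is $c\,\delta_0$ on the open unit disc.
Passing to the limit gives $\widehat{\mu_e}=c_e\delta_0$ there for some constant $c_e$.

Let $\{y_j\}_j$ be the heights of the horizontal lines.
Whenever $\widehat\varphi\in C_c^\infty(-\frac12,\frac12)$, we have
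\[
|\varphi(0)|^2\leq\sum_j|\varphi(y_j-y_0)|^2=c_e\|\varphi\|_2^2.
\]
Letting $\widehat\varphi$ approach the indicator function of $(-\frac12,\frac12)$ gives $c_e\geq1$.
Testing against a nonnegative Schwartz function with spectrum in the open unit disc gives $\sum_ec_e\leq c$, which proves the first claim.
Finally, fix $m$ as in Fact~1 with support in $[0,1)$.
Then $k_m*\mu_e=c_e\geq1$ everywhere.
If $R_0$ is large, the mass at distance at least $R_0$ contributes less than $1$ to this convolution, which proves the second claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.lower}]
Suppose otherwise.
Then along a sequence $t\to\infty$, there are design curves $\gamma_t$ in $S_t$ whose curvatures tend to $0$ and whose densities tend to some $c<3$.
By~\eqref{eq.KM}, we have $c>0$.
Let $\mu_t$ denote their arclength measures.

First, we describe the blowups.
Apply~\eqref{eq.density} to $K_m(x,\cdot)^2$, where $m\geq0$ is supported in $[0,\frac12]$.
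By Fact~1, this polynomial has bounded integral and is bounded below on a disc of fixed radius about $x$.
Thus, the measures $\mu_t$ are $A$-bounded for a common $A$.
For each $r\geq1$, every maximal arc of $\gamma_t$ in $B(x_t,2r)$ that meets $B(x_t,r)$ has length at least $2r$, and so there are boundedly many such arcs.
As $t\to\infty$, each is $C^1$-close to a segment.
By a diagonal argument, every blowup may be taken to converge locally in $C^1$ to a locally finite multiset of lines.
By~\eqref{eq.density} and Fact~1, the limiting measure $\mu$ satisfies $k_m*\mu=c$ whenever $m$ is supported in $[0,1)$.
Hence, Lemma~\ref{lem.lines} applies, and the lines have either one or two directions.

For $x\in S_t$, take the tangent lines of $\gamma_t$ at all points within distance $R_0+1$ of $x$, and move them to $x$ by parallel transport.
Call the resulting set $\Theta_t(x)$.
If $d(x_t,x_t')\leq1$, then in a blowup at $x_t$, the second claim of Lemma~\ref{lem.lines} shows that $\Theta_t(x_t)$ and $\Theta_t(x_t')$ both converge in the Hausdorff metric to the set of directions of the limiting lines.
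Since the points are arbitrary, we may select for every $x$ a set $\Theta'_t(x)$ of one or two lines in the tangent plane at $x$, in such a way that the sets at points within distance $1$ differ by $o(1)$ after parallel transport, uniformly over $S_t$.

Now view each tangent plane as a complex line.
If $\Theta'_t(x)=\{\bR v,\bR w\}$ with unit vectors $v$ and $w$ (where $w=\pm v$ is allowed), put
\[
Z_t(x):=v\otimes v\otimes w\otimes w.
\]
This unit vector does not depend on the signs or the order of $v$ and $w$.
It is also a uniformly continuous function of $\{\bR v,\bR w\}$, since two sets of at most two lines at Hausdorff distance $\delta$ can be listed as pairs whose corresponding entries are within $3\delta$.
Thus, for large $t$, the values of $Z_t$ at points within distance $1$ differ by less than $1$ after parallel transport.
Take a partition of unity subordinate to unit discs, and use it to combine the parallel translates of the values of $Z_t$ at the centers.
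The result is a continuous nowhere-vanishing section of the complex line bundle $(TS^2)^{\otimes4}$.
This is impossible, since that bundle has Euler number~$8$.
\end{proof}

\begin{rem}
Self-intersections cannot be avoided in Problem~\ref{prob.main}.
If simple $t$-design curves had length $O(t)$ and curvature $o(t)$, then every blowup would have just one direction, and the same proof would give a contradiction.
\end{rem}

\section{An ansatz with density three}\label{sec.webs}

Our curves will follow level sets of functions.
Regularly spaced level sets of $\phi$ have length per unit area proportional to $|\nabla\phi|$.
By the previous section, each function should have gradient of norm at least $1$, and we want these norms to sum to $3$.
Throughout, $R:=\arccos\frac13$.

\begin{defn}
An \emph{$\eta$-web} is a finite cover of $S^2$ by open \emph{charts}, each carrying two or three pairs $(\phi_j,\psi_j)$ of functions that are smooth near its closure.
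We call the $\phi_j$ \emph{sheets}.
For $\omega\in R^{-1}\bN$, the \emph{strands} in a subset of the chart are the connected components there of the sets
\[
\big\{\omega\phi_j+\psi_j\in\bZ+\tfrac12\big\}.
\]
We require the following:
\begin{itemize}
\item[(W1)]
In every chart, $|\nabla\phi_j|\geq1-\eta$ for each $j$, and $\big|\sum_j|\nabla\phi_j|-3\big|\leq\eta$.
\item[(W2)]
Every point that belongs to two charts has a neighborhood in which, for every $\omega$, the two charts give the same strands with the same multiplicities.
\end{itemize}
\end{defn}

\begin{thm}\label{thm.web}
For every $\eta>0$, there exists an $\eta$-web.
\end{thm}

Here is a sketch.
We start with two sheets that are singular at the eight vertices of a cube.
At each vertex, the level sets of one sheet are concentric circles, and those of the other have three prongs.
There, we split the second sheet into its even and odd strands, and we continue the resulting three families across a small equilateral triangle as circles centered at its three corners.
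The picture is that of a Reuleaux triangle and its parallel curves.
This gives gradient norms whose sum is essentially at most~$3$.

To raise the sum to $3$, we corrugate the sheets in the manner of Nash~\cite{Nash} and Gromov.
We use the fundamental lemma of convex integration; see~\cite[Section~2.4.1]{Gromov}, and~\cite{DMN} for this formulation.

\medskip\noindent
\textbf{Fact~2.}
Let $D$ be an open disc, let $\Omega\subseteq D\times\bR^2$ be open with fibers $\Omega_x$, and let $z\colon D\to\bR^2$ be smooth with $z(x)\in\Omega_x$.
Suppose that for every $x$, the origin lies in the convex hull of the component of $\Omega_x$ that contains $z(x)$.
Then there is a smooth family of loops $\Gamma_x\colon\bR/\bZ\to\Omega_x$ with mean zero.

\medskip
By a \emph{function defined up to sign}, we mean a collection of local functions that locally agree up to sign on overlaps.

\begin{lemma}\label{lem.fill}
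Let $a$ and $b$ be smooth functions without critical points, defined up to sign on an open set $U\subseteq S^2$.
Take a nonnegative $g\in C_c^\infty(U)$ and $\delta>0$.
Then $a$ and $b$ can be changed on a compact subset of $U$ so that $|\nabla a|+|\nabla b|$ increases by $g$ up to a uniform error of $3\delta$, while neither $|\nabla a|$ nor $|\nabla b|$ decreases by more than $3\delta$.
\end{lemma}

\begin{proof}
By a partition of unity and induction (with a smaller $\delta$), we may assume that $g$ is supported in an open disc $D$ whose closure lies in $U$.
Fix signs of $a$ and $b$ near $\overline D$.

We first recall why there is a smooth function $u$ on $D$ whose gradient $\xi:=\nabla u$ is nonzero and orthogonal to $\nabla a$.
Since $a$ increases at a definite rate along its gradient flow, each point of $\overline D$ lies on an embedded flow arc with both ends outside $\overline D$.
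In a thin flow tube about this arc, let $y$ be a transverse coordinate that is constant on flow lines, with $da\wedge dy$ positively oriented.
For a bump function $\beta\geq0$, the form $\beta(y)\,dy$ extends by zero to a closed form on $\overline D$.
A finite sum of such forms vanishes nowhere, and we take $u$ to be a primitive of this sum.

For $x\in D$, put
\[
F_x(p,q):=|\nabla a+p\xi|+|\nabla b+q\xi|,
\qquad
\nu:=\xi\cdot\nabla b/|\nabla b|,
\]
and let $\Omega_x$ be the set of $(p,q)\in\bR^2$ such that
\[
g(x)<F_x(p,q)-F_x(0,0)<g(x)+2\delta
\qquad\text{and}\qquad
\nu q>-\delta.
\]
The level set $\{F_x=F_x(0,0)+g(x)+\delta\}$ is a closed convex curve, and so its intersection with $\{\nu q>-\delta\}$ is connected.
This intersection lies in $\Omega_x$.
Since $\xi\perp\nabla a$, it contains two points $(\pm p_0(x),0)$, where $p_0>0$ is smooth.
Thus, Fact~2 supplies loops $\Gamma_x$.
Take a smooth $\zeta\colon D\to[0,1]$ of compact support that equals $1$ on the support of $g$, and replace $(a,b)$ with
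\[
(a,b)+\frac{\zeta(x)}{\lambda}\int_0^{\lambda u(x)}\Gamma_x(s)\,ds.
\]
Since the loops have mean zero, the new gradients are $\nabla a+\zeta p\xi$ and $\nabla b+\zeta q\xi$ up to $O(1/\lambda)$, where $(p,q)=\Gamma_x(\lambda u(x))$.
We have
\[
|\nabla a+\zeta p\xi|\geq|\nabla a|,
\qquad
|\nabla b+\zeta q\xi|\geq|\nabla b|+\zeta\nu q\geq|\nabla b|-\delta.
\]
Where $\zeta=1$, the sum of these norms exceeds $F_x(0,0)$ by an amount in $[g,g+2\delta]$.
Elsewhere, $g=0$, and by the above inequalities and convexity, the amount lies in $[-\delta,2\delta]$.
It remains to take $\lambda$ large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.web}]
It suffices to construct an $O(\eta)$-web, with an absolute implied constant.
We begin with Lipschitz sheets and smooth them later.
We say that a Lipschitz function $\phi$ has \emph{slope in $[s_1,s_2]$} if near every point, there is a continuous unit vector field $v$ such that $v\cdot\nabla\phi\geq s_1$ and $|\nabla\phi|\leq s_2$ almost everywhere.
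We repeatedly use \emph{logarithmic cutoffs}: for every $r_1>0$, there is a smooth nonincreasing function $\zeta(r)$ that equals $1$ near $r=0$, vanishes for $r\geq r_1$, and satisfies $|r\zeta'(r)|\leq\eta$.

\medskip\noindent
\textbf{Step~1:} Two sheets with eight singularities.
Let $T\subseteq S^2$ be the vertex set of a regular tetrahedron.
The arcs that join the points of $-T$ cut $S^2$ into four triangular faces with angles $120^\circ$.
The faces have centers in $T$, circumradius $R\approx70.53^\circ$, and inradius $R':=\arccos(1/\sqrt3)\approx54.74^\circ$.
On the face with center $p$, let $r$ denote the distance to $p$, let $d_1,d_2,d_3$ denote the distances to the three bounding great circles, and put
\[
a:=\min\big\{R-r,\ \tfrac32d_1,\ \tfrac32d_2,\ \tfrac32d_3\big\}.
\]
Near $p$, we have $a=R-r$, since $\frac32R'>R$.
Near an interior point of an edge, we have $a=\frac32d_i$.
By changing sign across the edges, we regard $a$ as a function defined up to sign on the complement of $T\cup-T$, and it is smooth near the edges.

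We claim that $a$ has slope in $[1,\frac32]$.
This is clear near the edges.
Inside a face, take $v=-\nabla r$, so that $v\cdot\nabla(R-r)=1$.
At a point $x$ where $a=\frac32d_i$, we have
\[
\tfrac32d_i\leq R-r\leq R-R'+d_i,
\]
and so $d_i<32^\circ$.
The vector $\nabla d_i$ points toward a pole $q$ of the $i$th great circle, where $d(x,q)=90^\circ-d_i$ and $d(p,q)=90^\circ-R'$.
The angle $\vartheta$ at $x$ in the triangle $xpq$ is acute by the law of cosines, and the law of sines gives $\sin\vartheta\leq1/(\sqrt3\cos32^\circ)<0.7$.
Thus, $v\cdot\nabla(\frac32d_i)=\frac32\cos\vartheta>1$, as claimed.

Put $b(x):=a(-x)$.
In Steps~2--4, we modify $a$ and $b$ near a point $p\in T$.
We do the same near each point of $-T$, with the roles of $a$ and $b$ exchanged.

\medskip\noindent
\textbf{Step~2:} A normal form.
We work in normal coordinates $x$ on a disc about $p$ that is small enough for the metric to be Euclidean up to a factor $1+O(\eta)$.
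There, $a=R-|x|$, and $b$ vanishes on a union $Y$ of three rays that meet at angles of $120^\circ$.
Let $e_1,e_2,e_3$ be the unit bisectors of the three sectors between these rays, and let $u$ denote the Euclidean distance to $Y$.
Like $b$, we regard $u$ as changing sign across $Y$.
In the $j$th sector, the positive branches satisfy
\[
e_j\cdot\nabla b\geq1-O(\eta),
\qquad
e_j\cdot\nabla(2u)=\sqrt3,
\]
provided the disc is small.
Indeed, the pieces that define $b$ there have gradients that tend to $e_j$ and to $\frac32$ times the inward normals of the sector.
Replace $b$ with $2\zeta u+(1-\zeta)b$, where $\zeta(|x|)$ is a logarithmic cutoff.
Since $u$ and $b$ are $O(|x|)$, the new $b$ has slope in $[1-O(\eta),2+O(\eta)]$ on the punctured disc, and
\[
a=R-|x|,\qquad b=2u\qquad\text{near }p.
\]

\medskip\noindent
\textbf{Step~3:} Filling the singularity with a triangle.
Let $\Delta$ be the closed equilateral triangle with small side length $\ell$ and corners $A_j:=\ell e_j/\sqrt3$.
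The rays of $Y$ bisect its sides.
On $\Delta$, we use the three sheets
\[
\phi_j(x):=|x-A_j|-\tfrac\ell2,\qquad j\in\{1,2,3\}.
\]
The lines through the sides of $\Delta$ cut its exterior into six regions, on which we define
\[
M(x):=
\begin{cases}
|x-A_j|-\frac\ell2&\text{on the region adjacent to the side opposite }A_j,\\
|x-A_j|+\frac\ell2&\text{on the $60^\circ$ wedge with apex }A_j.
\end{cases}
\]
Values and gradients agree along the common boundaries, and so $M$ is $C^1$ with $|\nabla M|=1$.
Also, $M-|x|=O(\ell)$ and $\nabla(M-|x|)=O(\ell/|x|)$.
For small $\ell$, we may therefore interpolate $M$ to $|x|$ across a fixed annulus in the region where $b=2u$, at a cost of $O(\eta)$ in the gradient.
Outside $\Delta$, we replace $a$ with $R-M$.

Along the side $A_jA_k$ opposite $A_i$, the sheet $\phi_i$ continues as $M$.
Meanwhile, each of $\phi_j$ and $\phi_k$ has the same value and gradient there as $u$, up to sign, since all three agree to first order with the linear coordinate along the side that vanishes at its midpoint.
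To summarize:
\begin{equation}\label{eq.match}
\text{across each side, the inner sheets continue in a $C^1$ manner as }M,\ u,\ u.
\end{equation}

\medskip\noindent
\textbf{Step~4:} Removing the corners.
Fix $j$, and write $x-A_j=re^{i\theta}$, where $\theta=0$ is the direction of $e_j$.
For $k\neq j$, the function $|x-A_k|$ differs from its linearization at $A_j$ by $O(r^2)$, and this difference vanishes along with its gradient on the line $A_jA_k$ near $A_j$.
Using a cutoff in a tiny disc, we replace this function with its linearization near $A_j$, both in $\phi_k$ and in $M$.
This costs $O(\eta)$ in the gradient and preserves~\eqref{eq.match}.

Change the sign of $\phi_j$, and for this step, subtract $\ell/2$ from all five functions.
With $\alpha=\pi/6$ and $q_\pm:=r\cos(\theta\mp\alpha)$, the configuration near $A_j$ is now as follows.
The triangle is the wedge $|\theta-\pi|\leq\alpha$, where the sheets are $-r$, $q_+$, and $q_-$.
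Outside this wedge,
\[
u=\min\{q_+,q_-\},
\qquad
M=\begin{cases}r&\text{if }|\theta|\leq\alpha,\\ \max\{q_+,q_-\}&\text{otherwise.}\end{cases}
\]
Using a logarithmic cutoff, replace $\alpha$ throughout these formulas with a function $\alpha(r)$ that falls from $\pi/6$ to the constant $\eta$ as $r\to0$, with $|r\alpha'(r)|\leq\eta$.
This narrows the corner of $\Delta$.
The gradient of each piece differs by $O(\eta)$ from its value for frozen $\alpha$.
Furthermore, $q_\pm$ still agrees to first order with $r$ where $\theta=\pm\alpha(r)$, and with $-r$ where $\theta=\pi\pm\alpha(r)$.
Thus, $M$ is still $C^1$, and~\eqref{eq.match} still holds.
We also have $e_j\cdot\nabla(2u)\geq\sqrt3-O(\eta)$.

In the disc where $\alpha=\eta$, each of the five functions $\phi$ satisfies $\phi=r\cos\theta+O(\eta r)$ and $\nabla\phi=e_j+O(\eta)$.
Take a bump function $\beta$ supported in this disc that equals $1$ near $A_j$ and satisfies $r|\nabla\beta|=O(1)$, and replace each $\phi$ with $\beta r\cos\theta+(1-\beta)\phi$.
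This again costs $O(\eta)$ and preserves~\eqref{eq.match}.
All five functions now agree with one linear function near $A_j$.

\medskip\noindent
\textbf{Step~5:} Smoothing and corrugating.
Let $U_2$ be the complement of the eight narrowed triangles, and let $U_3$ be a thin neighborhood of these triangles.
On $U_2$, both $a$ and $b$ have slope at least $1-O(\eta)$, and
\[
|\nabla a|+|\nabla b|\leq3+O(\eta).
\]
Indeed, the upper bounds are $1$ and $2$ in the discs of Step~2, and they are $\frac32$ and $\frac32$ elsewhere.

The rule~\eqref{eq.match} glues three copies of each triangle to three copies of its exterior in $U_3$.
The result is a three-fold covering of $U_3$ minus the corners, and it carries a function defined up to sign.
If $U_3$ is thin enough, it avoids the ridges of $u$, and this function is $C^1$ with gradient of norm $1+O(\eta)$.
Near each corner, its three local branches coincide.
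On $U_2\cap U_3$, the branches near $p\in T$ are
\begin{equation}\label{eq.overlap}
R-a,\qquad b/2,\qquad b/2.
\end{equation}

Convolve all local branches with the same smooth zonal probability density of tiny support, and shrink $U_2$ and $U_3$ slightly, so that they still cover $S^2$.
This makes the sheets smooth, preserves~\eqref{eq.overlap} and the coincidence near the corners, and worsens the gradient bounds by at most $O(\eta)$.
By~\eqref{eq.overlap}, we have $|\nabla a|+|\nabla b|=3+O(\eta)$ near $\overline{U_3}$.
We may therefore apply Lemma~\ref{lem.fill} on $U_2\setminus\overline{U_3}$ to obtain this estimate on all of $U_2$.

\medskip\noindent
\textbf{Step~6:} The charts.
Take a smooth function $\chi$ that equals $0$ near $S^2\setminus U_2$ and $1$ near $S^2\setminus U_3$.
We cover $S^2$ by small discs of three kinds:
\begin{itemize}
\item[(i)]
in the interior of $\{\chi=0\}$, we use the three local branches, with $\psi_j=0$;
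\item[(ii)]
in $U_2\cap U_3$, we use $(R-a,0)$, $(b/2,\chi/4)$, and $(b/2,-\chi/4)$, with $a$ and $b$ exchanged near $-T$;
\item[(iii)]
in the interior of $\{\chi=1\}$, we use $(a,0)$ and $(b,0)$.
\end{itemize}
Then (W1) holds with $O(\eta)$ in place of $\eta$.
For (W2), note that the strands do not depend on the choices of signs.
Charts (i) and (ii) agree by~\eqref{eq.overlap}.
Charts (ii) and (iii) agree because $\omega R\in\bZ$, and because $\{\omega b\in\bZ+\frac12\}$ is the disjoint union of the two sets $\{\omega b/2\pm\frac14\in\bZ+\frac12\}$.
\end{proof}

\section{Short curves for large $t$}\label{sec.upper}

\subsection{Asymptotically shortest curves without sharp turns}

\begin{thm}\label{thm.upper}
For every $\eps>0$ and $\kappa>0$, and for all sufficiently large $t$, there exists a smooth $t$-design curve in $S^2$ with curvature at most $\kappa t$ and length at most $(6+\eps)t$.
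\end{thm}

The strands of a web fall short of this in two ways: they form many closed curves, and they only integrate approximately.
The next two lemmas treat these issues in turn.

\begin{lemma}\label{lem.single}
For every $\eta>0$, there is an $\eta$-web with the following property.
For all large $\omega$, its strands can be traversed, with their multiplicities, by a single closed piecewise smooth curve that turns by at most $\eta$ at each corner.
\end{lemma}

\begin{proof}
It suffices to prove this with $O(\eta)$ in place of $\eta$.
We start from Theorem~\ref{thm.web} and create many crossings at small angles by means of logarithmic spiral maps (cf.\ John~\cite{John}).

Consider a small disc of radius $\rho$ in a chart, and two sheets $\phi$ and $\phi'$ of that chart.
Let $\Phi$ be the map that rotates the concentric circle of radius $r$ by an angle $\vartheta(r)$, where $\vartheta$ vanishes near $r=\rho$, equals a constant in $[-\pi,\pi]$ for $r\leq2\lambda\rho$, and satisfies $|r\vartheta'(r)|\leq\eta$.
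Here, $\lambda>0$ depends only on $\eta$.
To \emph{twist} is to compose the pair $(\phi,\psi)$ with $\Phi$, and to use only this chart on the support of $\Phi$.
Since $\Phi$ distorts lengths by a factor $1+O(\eta)$, twisting in disjoint small discs produces an $O(\eta)$-web.
Each strand enters and leaves the disc where it did before, and it meets the same concentric circles.
When $\rho$ is small, we can choose the constant so that the level sets of $\phi\circ\Phi$ and $\phi'$ meet at angles in $[\eta/3,\eta/2]$ throughout $\{r\leq2\lambda\rho\}$.
We call $\{r<\lambda\rho\}$ the \emph{core}.

Cover $S^2$ by finitely many small discs $O$, each assigned to a chart, such that for every sheet $\phi$ of that chart, $\overline O$ lies inside a coordinate rectangle in the chart that has $\phi$ as one coordinate.
For each triple $(O,\phi,\phi')$, we choose finitely many twisting discs in this rectangle, at least one of them in $O$, so that every level segment of $\phi$ that meets $\overline O$ passes through one of their cores.
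All of these discs can be taken disjoint and arbitrarily small.
To see this, treat the triples one at a time.
No level segment is covered by the disjoint closed discs already chosen, so by compactness, finitely many disjoint subrectangles avoid those discs and together cover the required levels.
In each subrectangle, $O(1/\lambda)$ staggered columns of discs of radius $\rho$ suffice, and they fit when $\rho$ is small.
We twist in all of the chosen discs.

Now fix a large $\omega$.
At each point, the strands have at most three tangent lines.
Call two of these \emph{related} if they are joined by a chain of such lines with consecutive angles at most $\eta$.
Consider the finite families of closed piecewise smooth curves that together traverse the strands with their multiplicities, and that at each corner turn by at most $2\eta$ between related lines.
Such a family exists: take a fine triangulation transverse to the strands, and use (W2) to match arcs across its edges.
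Choose a family with the fewest curves.
Two different curves of this family cannot pass through a point with related tangent lines, since we could splice them there, after reversing one if necessary.
In particular, each strand belongs to a single curve, and strands that meet at an angle of at most $\eta$ belong to the same curve.

Fix $(O,\phi,\phi')$, and consider two strands of $\phi$ in the rectangle that have consecutive levels and met $O$ before twisting.
Both pass within $O(1/\omega)$ of a common point of a core.
Some strand of $\phi'$ also passes within $O(1/\omega)$ of this point, and so it crosses both at angles of at most $\eta$.
Thus, all such strands of $\phi$ belong to one curve.
By the twisting disc inside $O$, this is the same curve for $\phi$ and $\phi'$.
Overlapping discs $O$ share a strand outside the twisting discs, and $S^2$ is connected, and so the family has only one curve.
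\end{proof}

Next, we make the quadrature exact.
The use of Brouwer's theorem for this purpose is due to~\cite{BRV}, and Ehler~\cite{Ehler} combined it with local adjustments of arclength.
Here, the adjustment must add almost no length or curvature, and so we also displace the curve sideways.

\begin{lemma}\label{lem.exact}
For every $A\geq1$ and $\kappa>0$, there exists $\delta>0$ such that the following holds for all large $t$.
Let $\gamma$ be a smooth closed unit-speed curve in $S_t$ with unit normal $n$ and geodesic curvature $k$, and let $c>0$.
Suppose that for every $f\in\Pi_t$,
\begin{itemize}
\item[(i)] $|k|\leq\delta$, $|k'|\leq\delta$, and the arclength measure of $\gamma$ is $A$-bounded,
\item[(ii)] $\big|\int_\gamma f\,ds-c\int f\big|\leq\delta\|f\|_1$, and
\item[(iii)] $\|f\|_1\leq A\int_\gamma(|f|+|\partial_nf|)\,ds$.
\end{itemize}
Then there is a smooth $t$-design curve in $S_t$ with curvature at most $\kappa$ and density at most $(1+\kappa)c$.
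\end{lemma}

\begin{proof}
Implied constants depend only on $A$.
For $f\in\Pi_t$, define functions of the arclength parameter $s$ by
\[
W:=\beta*\frac{f}{\sqrt{f^2+\iota^2}},
\qquad
U:=\beta*\frac{\partial_nf}{\sqrt{(\partial_nf)^2+\iota^2}}.
\]
Here, $\beta$ is an even smooth probability density supported in $[-r,r]$, and $1/\iota$ is $8A$ times the length of $\gamma$.
By (i) and~\eqref{eq.star}, the $s$-derivatives of $f$ and $\partial_nf$ are $O(f^*)$.
Moving the convolution to the other factor and using $y^2/\sqrt{y^2+\iota^2}\geq|y|-\iota$, we obtain from (iii) that whenever $\|f\|_1=1$,
\begin{equation}\label{eq.gain}
\int_\gamma(Wf+U\partial_nf)\,ds
\geq\frac1A-\frac1{4A}-O(r)
\geq\frac1{2A}.
\end{equation}
For the last step, we fix $r$ in terms of $A$.
Then $|U|,|W|\leq1$, and the first two derivatives of $U$ and $W$ are $O(1)$.

Take a small $\tau>0$, put $\delta:=\tau^2$, and assume $h\leq\tau^2$.
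A closed curve this straight has length at least $2\pi$, and so there is $\lambda\in[\tau^{-1/3},2\tau^{-1/3}]$ for which $\sin\lambda s$ is well defined on $\gamma$.
Put
\[
B:=2\sqrt{\tau(2+W)},
\qquad
v:=\tau U+\lambda^{-1}B\sin\lambda s,
\qquad
\gamma_f(s):=\exp_{\gamma(s)}\big(v(s)\,n(s)\big).
\]
Then $v=O(\tau^{5/6})$, $v'=B\cos\lambda s+O(\tau^{5/6})$, and $v''=O(\tau^{1/6})$.
In the coordinates $(s,v)$, the metric is $(\cos hv-h^{-1}k\sin hv)^2ds^2+dv^2$.
It follows that $\gamma_f$ is a smooth regular curve with curvature $O(\tau^{1/6})$, and
\begin{align*}
|\gamma_f'|&=1+\tau(2+W)(1+\cos2\lambda s)+O(\tau^{4/3}),\\
f(\gamma_f)&=f+v\,\partial_nf+O(\tau^{5/3}f^*),
\end{align*}
where the right-hand sides are evaluated on $\gamma$.
We multiply these and integrate.
Integrating by parts once, the term $\lambda^{-1}B\sin\lambda s\,\partial_nf$ contributes $O(\tau^{1/2}\lambda^{-2})\|f\|_1$, and the term with $\cos2\lambda s$ contributes $O(\tau\lambda^{-1})\|f\|_1$.
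Thus,
\[
\int_{\gamma_f}f\,ds
=(1+2\tau)\int_\gamma f\,ds+\tau\int_\gamma(Wf+U\partial_nf)\,ds+O(\tau^{7/6})\|f\|_1.
\]

Define a continuous map $E\colon\Pi_t\to\Pi_t$ by requiring
\[
\int E(f)\,g=\int_{\gamma_f}g\,ds-(1+2\tau)c\int g
\qquad\forall\,g\in\Pi_t.
\]
When $\|f\|_1=1$, hypothesis (ii) and~\eqref{eq.gain} give $\int E(f)f\geq\frac{\tau}{2A}-O(\tau^{7/6})$, which is positive for small $\tau$.
If $E$ had no zero in $\{\|f\|_1\leq1\}$, then $f\mapsto-E(f)/\|E(f)\|_1$ would have a fixed point by Brouwer's theorem, contradicting this positivity.
At a zero of $E$, the curve $\gamma_f$ satisfies~\eqref{eq.density} with density $(1+2\tau)c$.
It remains to take $\tau$ small in terms of $A$ and $\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.upper}]
We may assume that $\eps<1$, and it suffices to obtain length $(6+O(\eps))t$.
Take a small $\eta\leq\eps/4$, to be chosen later, and a web as in Lemma~\ref{lem.single}.
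Let $\omega$ be the least element of $R^{-1}\bN$ that is at least $(1+2\eps)/h$.
Let $\gamma_0$ be the dilate in $S_t$ of the resulting closed curve, let $\mu$ be its arclength measure, and put $c:=3(1+2\eps)$.
Below, $t$ is large in terms of the web.
We verify the hypotheses of Lemma~\ref{lem.exact}.

In a blowup, each function $\omega\phi_j+\psi_j$ converges in $C^1$ to an affine function $p_j\cdot x+\theta_j$, after subtracting an integer.
By (W1),
\[
|p_j|\geq1+\eps,
\qquad
\sum_j|p_j|=c+O(\eta).
\]
In particular, $\mu$ is $O(1)$-bounded.
The limiting strands of the $j$th sheet are parallel lines with spacing $1/|p_j|$.
By Poisson summation, their arclength measure is
\[
|p_j|\sum_{l\in\bZ}(-1)^le^{2\pi il(p_j\cdot x+\theta_j)}.
\]
Take $m$ equal to $1$ on $[0,1]$ and supported in $[0,1+\eps)$.
Convolution with $k_m$ removes all terms with $l\neq0$.
Since the blowup was arbitrary, Fact~1 gives $\int K_m(x,y)\,d\mu(y)=c+O(\eta)$ uniformly in $x$.
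Since $K_m$ is symmetric and reproduces $\Pi_t$, it follows that
\begin{equation}\label{eq.approx}
\bigg|\int f\,d\mu-c\int f\bigg|=O(\eta)\|f\|_1\qquad\forall\,f\in\Pi_t.
\end{equation}

For (iii), we use a weak-limit argument in the style of Beurling~\cite{Beurling}.
We claim that for every $\theta>0$, there exists $N$, depending on $\eps$ and $\theta$ but not on $\eta$ or the web, such that for large $t$,
\begin{equation}\label{eq.local}
|f(x)|\leq N\int_{B(x,N)}(|f|+|\partial_nf|)\,d\mu+\theta f^*(x)
\qquad\forall\,f\in\Pi_t,\ x\in S_t.
\end{equation}
Otherwise, for each $N\in\bN$, there is a web for which~\eqref{eq.local} fails at arbitrarily large $t$.
Select a counterexample with $f^*(x)=1$, with $t\geq N$ so large that $\omega\phi_1+\psi_1$ is within $1/N$ of an affine function in $C^1(B(x,N))$.
By~\eqref{eq.star}, a subsequence of these counterexamples converges in normal coordinates, with derivatives, to a function $F$ on $\bR^2$ of polynomial growth with $|F(0)|\geq\theta$.
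By Fact~1, we have $F=k_m*F$ whenever $m=1$ on $[0,1]$, and so $\widehat F$ is supported in the closed unit disc.
The integrals in~\eqref{eq.local} are $O(1/N)$, and so $F$ and its normal derivative vanish on a family of parallel lines with spacing at most $1/(1+\eps)$.
Restrict $F$ to the normal line through the origin.
This restriction extends to a nonzero entire function of exponential type at most $2\pi$ with polynomial growth on $\bR$.
By Jensen's formula, such a function has at most $2$ real zeros per unit length on average, counted with multiplicity.
But ours has at least $2(1+\eps)$, which proves the claim.

Integrating~\eqref{eq.local} over $x$, with $\theta$ a small absolute constant, gives
\begin{equation}\label{eq.sampling}
\|f\|_1\leq A_\eps\int(|f|+|\partial_nf|)\,d\mu\qquad\forall\,f\in\Pi_t,
\end{equation}
where $A_\eps$ depends only on $\eps$.

Finally, we round the corners.
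On any arc of $\gamma_0$ of length $2$, the unit tangent stays within $o(1)$ of a set of at most six vectors, and its jumps are at most $\eta$.
Hence, it varies by $O(\eta)$ on this arc.
Convolve the unit-speed parameterization of $\gamma_0$ in $\bR^3$ with a fixed smooth probability density supported in $[-1,1]$, and project radially to $S_t$.
The resulting curve $\gamma$ is within $O(\eta)$ of $\gamma_0$ in position and velocity, and its second and third derivatives are $O(\eta)$.
By~\eqref{eq.star}, passing from $\gamma_0$ to $\gamma$ changes the integrals in~\eqref{eq.approx} and~\eqref{eq.sampling} by $O(\eta)\|f\|_1$.
Thus, for small $\eta$, the curve $\gamma$ satisfies (i)--(iii) with $A$ depending only on $\eps$ and with $O(\eta)$ in place of $\delta$.

We now choose $\eta$ so small that Lemma~\ref{lem.exact} applies with $\min\{\kappa,\eps\}$ in place of $\kappa$.
Scaling back to $S^2$, the resulting design curve has curvature at most $\kappa/h\leq\kappa t$ and length at most $6(1+\eps)(1+2\eps)t$.
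\end{proof}

\subsection{Shorter curves with sharp turns}

If sharp turns are allowed, then two families of circles suffice.

\begin{thm}\label{thm.four}
For every positive integer $t$, there exists a $t$-design curve in $S^2$ of length at most $4t+32$.
\end{thm}

\begin{proof}
Let $n$ be the least even integer with $2(n-1)>t$, so that $n\leq t/2+3$, and put $L:=8(n+1)$.
The Gauss--Lobatto rule for the uniform probability measure on $[-1,1]$ is exact in degree $2n-1$~\cite{DR}.
Its nodes $z_j$ are $\pm1$ and the critical points of the Legendre polynomial $P_n$, and its weights are $w_j=1/(n(n+1)P_n(z_j)^2)$.
Spreading mass $w_j$ uniformly over the circle (or pole) at height $z_j$ gives a measure that agrees with $\sigma$ on $\Pi_t$.
Bernstein's inequality $\sqrt{1-z^2}\,P_n(z)^2<\frac{2}{\pi n}$ \cite[Theorem~7.3.3]{Szego} gives
\begin{equation}\label{eq.bernstein}
2\pi\sqrt{1-z_j^2}<\tfrac12Lw_j.
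\end{equation}

Let $\Gamma$ be the union of the $n-1$ circles about each of two perpendicular axes.
Since $0$ is a node, the equator of each family contains the poles of the other family and meets all of its circles.
Thus, $\Gamma$ is a connected graph with even degrees, and it has an Euler circuit $\gamma$.
By~\eqref{eq.bernstein}, the functional
\[
\Lambda(f):=L\int f\,d\sigma-\int_\gamma f\,ds
\]
on $\Pi_t$ is represented by a positive measure whose support is $\Gamma$.

No nonzero $f\in\Pi_t$ vanishes on $\Gamma$, since an open set of great circles (near the one through all four poles) meet $\Gamma$ in $4(n-1)>2t$ points.
Hence, $\Lambda(f)>0$ for every nonzero $f$ that is nonnegative on $\Gamma$, i.e., $\Lambda$ is interior to the convex cone generated by the evaluations at points of $\Gamma$.
We may therefore write $\Lambda(f)=\sum_im_if(y_i)$, where $m_i>0$ and $y_i\in\Gamma$, and where the evaluations at the $y_i$ span the dual of $\Pi_t$.

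Given $m'$ near $m$ and $J\in\bN$, insert into $\gamma$ at each $y_i$ a total of $J$ round trips along a fixed geodesic, each of length $m_i'/J$.
Integration over these trips is a functional on $\Pi_t$ that depends continuously on $m'$.
As $J\to\infty$, it converges to $f\mapsto\sum_im_i'f(y_i)$, uniformly in $m'$.
This limit is a surjective linear function of $m'$, and so by Brouwer's theorem, the functional equals $\Lambda$ for some $m'$ when $J$ is large.
The resulting curve is a $t$-design curve of length $L$.
\end{proof}

In particular, Theorems~\ref{thm.lower} and~\ref{thm.four} show that for every $C<\frac32$, there exists $\kappa>0$ such that for large $t$, every regular $C^2$ $t$-design curve in $S^2$ whose length is within a factor $C$ of the infimum has curvature greater than $\kappa t$.

\section{Discussion}\label{sec.disc}

Our lower bound relies on the curve looking straight at the scale of the wavelength, and so it leaves the unconstrained problem open.

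\begin{prob}
Does the infimal length of a $t$-design curve in $S^2$, divided by $t$, converge?
If so, where in $[\pi/\sqrt3,4]$ is the limit?
\end{prob}

In the other direction, one may ask for a stronger constraint than $o(t)$.
The first obstacle here is that Lemma~\ref{lem.fill} only makes the density approximately constant.

\begin{prob}
For each $\eps>0$, are there $t$-design curves of length at most $(6+\eps)t$ whose curvature is bounded independently of $t$?
\end{prob}

The triangle in Theorem~\ref{thm.web} absorbs one unit of the Euler number of $(TS^2)^{\otimes4}$, which explains why we use eight of them.
On a flat torus there is no obstruction, and suitable closed geodesics have density $1+o(1)$.

\begin{prob}
Is the least density of design curves with curvature $o(t)$ equal to $3$ on every closed connected surface with nonzero Euler characteristic?
What is the corresponding constant in $S^d$ for $d\geq3$?
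\end{prob}

\end{document}
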